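\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Computing a Perfect Matching of a Bridgeless Cubic Graph\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic $O(n)$-time algorithm that finds a perfect matching of any bridgeless cubic graph with $n$ vertices. The best previous bound for general graphs of this kind was $O(n\log n)$. The matching can be required to contain a given edge and exactly one edge of every $3$-edge cut. The algorithm alternates between two linear-time procedures: one splits the graph along all its cuts with two or three edges, and the other removes a constant fraction of the vertices of every resulting piece without creating a bridge.
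\end{abstract}

\section{Introduction}
\label{sec:introduction}

Throughout, $G=(V,E)$ is an undirected graph on $n$ vertices, in which parallel edges are allowed. For $S\subseteq V$, the \emph{cut} $\delta(S)$ is the set of edges with exactly one end in $S$. It is a \emph{$k$-cut} if it has $k$ edges, and it is \emph{trivial} if $S$ or $V\setminus S$ is a single vertex. The edge of a $1$-cut is a \emph{bridge}, and a graph without bridges, connected or not, is \emph{bridgeless}. A graph is \emph{cubic} if all its vertices have degree three. A \emph{perfect matching} is a set of edges that covers every vertex exactly once. It is \emph{well-spread} if it contains exactly one edge of every $3$-cut.

Petersen~\cite{Petersen} proved in 1891 that every bridgeless cubic graph has a perfect matching, and Sch\"onberger~\cite{Schoenberger} showed that one of its edges may be prescribed. Algorithms for general matching find such a matching in $O(n^{3/2})$ time~\cite{MV}, or in $n^{1+o(1)}$ randomized time by a recent preprint~\cite{OpenAI}. Faster algorithms follow the inductive proof of Frink~\cite{Frink}, which removes two adjacent vertices and reconnects their neighbors so that no bridge appears. Biedl, Bose, Demaine and Lubiw~\cite{BBDL} implemented this proof in $O(n\log^4 n)$ time with a dynamic $2$-edge-connectivity structure, and gave a linear-time algorithm for planar graphs. Diks and Sta\'nczyk~\cite{DS} reduced the general bound to $O(n\log^2 n)$. The best bound known to us is $O(n\log n)$, obtained by Gawrychowski and Wasylkiewicz~\cite{GW} with dynamic trees. Linear time is also known for bipartite graphs~\cite{COS,Schrijver}. Well-spread perfect matchings always exist~\cite{KS}. Boyd, Iwata and Takazawa~\cite{BIT} compute one in $O(n^3)$ time, and Ghanbari and \v{S}\'amal~\cite{GS} reduce this task, for $3$-edge-connected graphs, to finding perfect matchings in the pieces left by the $3$-cuts, which gives near-linear time.

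\paragraph*{Our results and techniques}
We show that a perfect matching of every bridgeless cubic graph can be found in deterministic linear time on a word RAM. This settles the non-planar case, which had been open since the work of Biedl et al. The matching that we compute is well-spread and contains a prescribed edge (Theorem~\ref{theorem:main}). The hidden constant is far too large for practical use.

Our starting point is the work of Georgiadis, Italiano and Kosinas~\cite{GIK} on $4$-edge-connected components (see also Nadara et al.~\cite{NRSS}). They describe small cuts through the sets of edges that cover the edges of a spanning tree. This lets them find all $3$-cuts, and split the graph along all of them at once, in linear time. We perform this splitting at every level of a recursion, so that we only have to deal with $3$-edge-connected graphs without triangles. We also use covering edges to certify in advance that a large set of deletions creates no bridge. No dynamic data structure is needed.

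The new ingredient is a procedure that shrinks such a graph by a constant factor. Its basic operation deletes every second edge of an even cycle, as in Schrijver's algorithm for bipartite graphs~\cite{Schrijver}. In a non-bipartite graph this may create bridges, so the cycles have to be chosen with care. Suppose first that there are many short even cycles. Then either there are many small subgraphs with few outgoing edges, which can be replaced by smaller equivalent ones, or many of the cycles lie in regions that the rest of the graph does not need in order to stay $2$-edge-connected. We prove that each such region contains a cycle on which the operation is safe. If there are few short even cycles, the graph expands locally. We then set aside a small $2$-edge-connected subgraph that passes near every vertex, and find long even cycles outside it that are too sparsely placed to cut anything off from it.

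Several tools are borrowed. Shrinking by a constant factor through a case distinction is the scheme of Bodlaender~\cite{Bodlaender}, which Korhonen~\cite{Korhonen} applied to connectivity problems. The replacement of subgraphs with a small boundary is the technique of~\cite{ACPS,Meta}. Lemma~\ref{lemma:unmarked} adapts the sparse certificates of Nagamochi and Ibaraki~\cite{NI}, and the extremal choice in Lemma~\ref{lemma:local} is modeled on arguments for non-separating cycles~\cite{TT,Tutte}.

\section{Concepts defined on a cubic graph}
\label{sec:preliminaries}

A \emph{block} of a graph is a $2$-edge-connected component, viewed as an induced subgraph. It may be a single vertex. The blocks and the bridges form a forest, and a block is \emph{pendant} if it is incident with exactly one bridge. Each side of a bridge contains a pendant block. The \emph{ball} of radius $t$ around a vertex is the set of vertices within distance $t$ of it. In a cubic graph it has at most $3\cdot 2^t$ vertices. A \emph{chord} of a path or cycle is an edge that joins two of its vertices and does not belong to it.

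\begin{fact}
\label{fact:cactus}
Let $J$ be a simple triangle-free graph with maximum degree at most three and no even cycle. Then:
\begin{enumerate}
\item[(a)] The cycles of $J$ are vertex-disjoint. In particular, if $J$ is $2$-edge-connected and has an edge, it is an odd cycle.
\item[(b)] $|E(J)|\le \frac65|V(J)|$.
\item[(c)] No two disjoint connected subgraphs of $J$ are joined by three paths whose interiors avoid each other and both subgraphs.
\end{enumerate}
\end{fact}
\begin{proof}
Two distinct cycles with a common vertex have a common edge. Their union therefore contains three internally disjoint paths with the same ends, and two of these form an even cycle. This proves (a). There are at most $|V(J)|/5$ cycles, and deleting one edge of each leaves a forest, which gives (b). In (c), the first path would lie on two distinct cycles.
\end{proof}

A \emph{reduct} of a bridgeless cubic graph $G$ is a bridgeless cubic graph $G'$, possibly empty, together with a procedure that turns any perfect matching of $G'$ into one of $G$ in $O(n)$ time. We will obtain reducts in two ways.

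Let $\mathcal{Q}$ be a family of vertex-disjoint even cycles. A \emph{halving} of $\mathcal{Q}$ is a set $N$ that consists of every second edge of each cycle. The other edges of the cycles are called \emph{kept}. Thus every vertex of $\mathcal{Q}$ is incident with one edge of $N$ and one kept edge.

\begin{lemma}
\label{lemma:halving}
If $N$ is a halving and $G\setminus N$ is bridgeless, then a reduct of $G$ with $n-2|N|$ vertices can be computed in linear time.
\end{lemma}
\begin{proof}
The vertices of degree two in $G\setminus N$ are the $2|N|$ vertices of $\mathcal{Q}$, and the kept edges match them perfectly. Discard every component of $G\setminus N$ that is a cycle, and match it with its kept edges. The remaining edges form paths whose ends have degree three and whose inner vertices have degree two. Every such path has an even number of inner vertices. Replace it by a single edge. The result $G'$ is cubic and bridgeless. It has no loop, since the third edge at a loop would be a bridge. Given a perfect matching of $G'$, take the first, third, \dots, last edge of each path whose replacement is matched, and the second, fourth, \dots\ edge of every other path.
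\end{proof}

The next lemma describes what a bad halving leaves behind.

\begin{lemma}
\label{lemma:pendant}
Let $G$ be simple, cubic and triangle-free. Let $H$ be $G$, or a graph obtained from $G$ by shrinking a vertex set into a vertex $\rho$. Let $N$ be a halving of a family $\mathcal{Q}$ that avoids $\rho$, let $X$ be a pendant block of $H\setminus N$ that avoids $\rho$, and let $y$ be the end in $X$ of its bridge. Then $y$ is not on $\mathcal{Q}$, and every vertex of $X$ on $\mathcal{Q}$ has both its remaining edges in $X$. If $X$ contains no even cycle, then $X$ is an odd cycle, all its vertices except $y$ are on $\mathcal{Q}$, and they are paired by $j\ge2$ kept edges of $X$.
\end{lemma}
\begin{proof}
Every vertex of $X$ has degree at least two in $H\setminus N$. So $X$ is not a single vertex, and each of its vertices has two edges in $X$. Hence $y$ has degree three in $H\setminus N$, and the first two claims follow. If $X$ has no even cycle, it is an odd cycle by Fact~\ref{fact:cactus}(a). Its vertices other than $y$ then have degree two in $H\setminus N$, so they are on $\mathcal{Q}$ and their kept edges are in $X$. Finally, $j\ge2$ because $G$ has no triangle.
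\end{proof}

The second kind of reduct replaces subgraphs. A \emph{fragment} is a loopless graph with $t$ additional \emph{dangling} edges, numbered $1,\dots,t$, each attached to one of its vertices, so that all its vertices have degree three. We regard the free ends of the dangling edges as $t$ distinct \emph{outer ends}, which are not vertices of the fragment. A set $P\subseteq V$ defines a fragment whose dangling edges are $\delta(P)$. The \emph{type} of a fragment $P$ consists of $t$ and three families of sets $I\subseteq\{1,\dots,t\}$:
\begin{itemize}
\item $\mathcal{M}$ contains $I$ if some edge set, whose dangling edges are exactly $I$, covers every vertex of $P$ exactly once.
\item For $i\in\{0,1\}$, $\mathcal{C}_i$ contains $I$ if there is a set $S$, made of vertices of $P$ and exactly the outer ends in $I$, such that exactly $i$ edges of the fragment, dangling or not, have one end in $S$ and the other outside.
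\end{itemize}

\begin{lemma}
\label{lemma:replace}
For every $b$ there is an integer $d(b)\ge1$ with the following property. Given $k$ disjoint vertex sets of a bridgeless cubic graph $G$, each with at most $b$ outgoing edges and with at least $d(b)$ but $O(1)$ vertices, a reduct with at most $n-k$ vertices can be computed in linear time.
\end{lemma}
\begin{proof}
There are finitely many types with $t\le b$. Choose a smallest fragment of each, and let $d(b)$ exceed all their sizes. For each given set $P$ in turn, find a smaller fragment of the same type by exhaustive search, and substitute it for $P$. This takes constant time. The sides taken by the vertices outside $P$ determine the set $I$, so the existence of a $1$-cut depends on $P$ only through $\mathcal{C}_0$ and $\mathcal{C}_1$. Hence the graph stays bridgeless. The two fragments have the same family $\mathcal{M}$, so the substitutions can be undone in reverse order, changing a perfect matching only inside the current fragment.
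\end{proof}

\subsection{Computing a backbone in linear time}

A non-tree edge \emph{covers} an edge $e$ of a spanning tree if its fundamental cycle contains $e$. In a bridgeless graph every tree edge is covered. As in~\cite{GIK}, it suffices to keep a constant amount of information about the edges that cover each tree edge.

\begin{lemma}
\label{lemma:backbone}
Let $G$ be connected, bridgeless and cubic, and suppose that every vertex is within distance $\ell$ of a set $D$, where $\ell$ is a constant. In linear time we can compute a $2$-edge-connected subgraph $R$ that contains $D$ and has at most $(2\ell+1)^2|D|$ vertices.
\end{lemma}
\begin{proof}
Grow a breadth-first forest from $D$, and extend it to a spanning tree $T$ with $|D|-1$ further edges. Let $T_0$ be the smallest subtree of $T$ that contains $D$. It lies in the union of $D$, the added edges, and the forest paths from their ends to $D$. So it has at most $(2\ell+1)|D|$ vertices.

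Root $T$ and number it in preorder. For each vertex $v$, compute bottom-up two non-tree edges with an end in the subtree of $v$: one whose other end is smallest, and one whose other end is largest. If $v$ is not the root, one of the two covers the parent edge of $v$~\cite{Tarjan}. Choose in this way a covering edge for each edge of $T_0$, and let $R$ be the union of $T_0$ and the fundamental cycles of the chosen edges. Then $R$ is connected and all its edges lie on cycles of $R$. Each chosen edge adds only the two tree paths from its ends to $T_0$, which have at most $2\ell$ new vertices in total.
\end{proof}

\section{Shrinking a $3$-edge-connected cubic graph without triangles}
\label{sec:shrink}

The goal of this section is the following statement.

\begin{proposition}
\label{prop:shrink}
There are constants $\gamma>0$ and $n_0$ such that, given a simple, triangle-free, $3$-edge-connected cubic graph $G$ with $n>n_0$ vertices, a reduct with at most $(1-\gamma)n$ vertices can be computed in $O(n)$ time.
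\end{proposition}

We use the following absolute constants, each depending only on earlier ones:
\begin{gather*}
\ell=200,\qquad \varepsilon=\frac{1}{120(2\ell+1)^2},\qquad s=60\ell+30,\qquad \beta=3\cdot2^s,\qquad L=2\cdot10^6\beta^3,\\
q=40/L,\qquad g=12L+\beta,\qquad b=16g+8,\qquad d=d(b).
\end{gather*}
Call a cycle \emph{short} if it has at most $g$ edges. We first compute a maximal family $\mathcal{F}$ of vertex-disjoint short even cycles, by searching the ball of radius $g$ around each vertex in turn. This takes linear time. We distinguish two cases, according to whether $\mathcal{F}$ has at least $\varepsilon n$ vertices (Section~\ref{sec:many}) or fewer (Section~\ref{sec:few}). Algorithm~\ref{alg:shrink} gives an overview.

\begin{algorithm}[t]
\caption{\textsf{Compute a reduct that is smaller by a constant factor}}
\label{alg:shrink}
\DontPrintSemicolon
compute a maximal family $\mathcal{F}$ of disjoint short even cycles\;
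\eIf{$|V(\mathcal{F})|\ge\varepsilon n$}{
  choose cycles $Y_1,\dots,Y_r\in\mathcal{F}$ that are far apart, and compute the cores\;
  \eIf{there are at least $r/4$ cores}{
    replace the territories of small size and boundary (Section~\ref{sec:manycores})\;
  }{
    halve one even cycle in every unmarked bag $W_i$ (Section~\ref{sec:fewcores})\;
  }
}{
  compute a backbone $R$, and form clusters outside $R$\;
  halve a family of even cycles through a sample of the clusters (Section~\ref{sec:few})\;
}
\end{algorithm}

\subsection{Many short even cycles}
\label{sec:many}

We begin with the local statement on which this case rests. The cycle that it provides may differ from the given one.

\begin{lemma}
\label{lemma:local}
Let $W\subsetneq V$ be such that $G[W]$ contains an even cycle, and let $H$ be obtained from $G$ by shrinking $V\setminus W$ into a vertex $\rho$. Then $G[W]$ contains an even cycle with a halving $N$ such that $H\setminus N$ is bridgeless.
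\end{lemma}
\begin{proof}
Choose a minimal set $W'\subseteq W$ such that $G[W']$ contains an even cycle and $H\setminus W'$ is $2$-edge-connected. The set $W$ itself qualifies, since $H\setminus W$ is a single vertex. Shrinking a $2$-edge-connected subgraph does not change the set of bridges, so we may shrink $H\setminus W'$ into $\rho$ and assume that $W=W'$. Then
\begin{equation}
\label{eq:meets}
\text{every cycle of $H$ through $\rho$ meets every even cycle of $G[W]$,}
\end{equation}
for otherwise we could remove the vertices of the first cycle from $W$. Let $Q$ be a shortest even cycle of $G[W]$, and let $N$ be either of its halvings. Suppose that $H\setminus N$ has a bridge.

We first show that every pendant block $X$ of $H\setminus N$ that avoids $\rho$ contains an even cycle. Otherwise, by Lemma~\ref{lemma:pendant}, $X$ is a cycle made of $j\ge2$ kept edges, $j-1$ disjoint chords of $Q$, and two edges at a vertex $y\in W\setminus V(Q)$. Color $Q$ properly with two colors. The ends of a chord have the same color, since otherwise the chord closes a shorter even cycle. So a chord divides $Q$ into two arcs of even length. As $G$ has no triangle, both have length at least four, and $|Q|\ge8$.

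If $j=2$, the chord joins equally colored ends of the two kept edges. Hence the two neighbors of $y$ on $X$ also have the same color. The shorter arc between them forms with $y$ an even cycle of length at most $|Q|/2+2<|Q|$. If $j\ge3$, take two of the chords. If they do not cross, each can replace an arc of even length that avoids the other, and we get a shorter even cycle. If they cross, their ends divide $Q$ into arcs of lengths $a_1,a_2,a_3,a_4$, in this order, where any two consecutive lengths have an even sum. The two cycles through both chords have the even lengths $a_1+a_3+2$ and $a_2+a_4+2$, and one of these is at most $|Q|/2+2<|Q|$. Every case contradicts the choice of $Q$.

By \eqref{eq:meets}, every cycle of $H$ through $\rho$ therefore meets every pendant block of $H\setminus N$ that avoids $\rho$. There is at least one such block. A cycle of $H\setminus N$ through $\rho$ would stay in the block of $\rho$ and miss it. So all edges at $\rho$ are bridges of $H\setminus N$. There are at least three of them, because $G$ is $3$-edge-connected. They lead to distinct components of $(H\setminus N)\setminus\rho$, which we call branches, and every branch contains a pendant block.

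Since $H$ is bridgeless, $H\setminus\rho$ contains a path between two different branches. The interior of a shortest such path avoids all branches. Extend this path inside its two branches and through their edges to $\rho$. We obtain a cycle of $H$ through $\rho$ that misses a third branch, and hence a pendant block. This is a contradiction.
\end{proof}

Now assume that $|V(\mathcal{F})|\ge\varepsilon n$. Greedily choose cycles $Y_1,\dots,Y_r\in\mathcal{F}$ at pairwise distance greater than $d$. Each choice excludes $O(1)$ cycles, so $r=\Omega(n)$. We take $n_0$ large enough to ensure $r\ge2$. Let $Y$ be the set of vertices of the chosen cycles. At most $gr$ edges leave $Y$.

Compute the forest $\Phi$ of blocks and bridges of $G\setminus Y$, and root each of its trees. Process its nodes bottom-up. The \emph{territory} of a node is the union of its block and the territories of those children that are not cores, and the node is a \emph{core} if its territory has at least $d$ vertices. The territories of the cores are disjoint. After the cores are deleted from $\Phi$, every component is the territory of its top node, which is not a core. The vertex set of such a component is called a \emph{light set}. It is connected in $G$ and has fewer than $d$ vertices. Let $\kappa$ be the number of cores.

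\subsubsection{There are at least $r/4$ cores}
\label{sec:manycores}

An edge that leaves the territory of a core either ends in $Y$ or is the parent edge of a core in $\Phi$. So these territories have at most $gr+2\kappa\le(4g+2)\kappa$ outgoing edges in total. At most $\kappa/4$ of them have more than $b=4(4g+2)$ outgoing edges, and at most $\kappa/4$ have more than $4n/\kappa\le16n/r=O(1)$ vertices. We apply Lemma~\ref{lemma:replace} to the others. This removes at least $\kappa/2=\Omega(n)$ vertices.

\subsubsection{There are fewer than $r/4$ cores}
\label{sec:fewcores}

A light set is adjacent to at most one cycle $Y_i$, since the cycles are more than $d$ apart. Let $W_i$ be the union of $V(Y_i)$ and the light sets adjacent to it, so that $|W_i|\le g(d+1)$. The \emph{bags} are the sets $W_i$ and the light sets that are adjacent to no $Y_i$. The bags are connected, and they partition the vertices that do not lie in the block of a core. No edge joins two different bags. From now on we identify each core with its block.

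Form the bipartite graph in which a bag is joined to the cores adjacent to it. Compute a maximal spanning forest, and mark the bags that have degree at least two in it. There are at most $\kappa$ of them. Delete the marked bags from the bipartite graph and repeat this once more, marking at most $\kappa$ further bags. More than $r/2$ of the bags $W_i$ remain unmarked. Let $G_0$ be $G$ without the unmarked bags.

\begin{lemma}
\label{lemma:unmarked}
Every cut of $G_0$ that separates two vertices lying in cores has at least two edges.
\end{lemma}
\begin{proof}
This is clear if the cut splits a core, because cores are $2$-edge-connected. So assume that it splits none. Suppose that some unmarked bag is adjacent to cores on both sides. These two cores are joined by a path in each of the two forests, and the bags on each path were marked in the corresponding round. Hence, for each round, the cut contains an edge incident with a bag marked in that round. The two edges are distinct, as no edge joins two bags. If there is no such unmarked bag, put every unmarked bag on the side of its neighbors. This gives a cut of $G$ with the same edges, which has at least three edges.
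\end{proof}

Apply Lemma~\ref{lemma:local} to every unmarked bag $W_i$, finding the cycle and its halving by exhaustive search. Let $N$ be the union of these halvings.

\begin{lemma}
\label{lemma:safe1}
The graph $G\setminus N$ is bridgeless.
\end{lemma}
\begin{proof}
Suppose that exactly one edge $f$ of $G\setminus N$ leaves a set $S$. Since $G_0$ is a subgraph of $G\setminus N$, Lemma~\ref{lemma:unmarked} allows us to assume that $S$ avoids all cores. Let $W$ be the bag that contains the end of $f$ in $S$. All neighbors of $W$ lie in cores, so $f$ is the only edge of $G\setminus N$ that leaves $S\cap W$. If $W$ contains no edge of $N$, then $f$ is a bridge of $G$. Otherwise $f$ is a bridge of the graph that Lemma~\ref{lemma:local} guarantees to be bridgeless.
\end{proof}

Since $|N|\ge r/2=\Omega(n)$, Lemma~\ref{lemma:halving} gives the required reduct. All steps of this case take linear time.

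\subsection{Few short even cycles}
\label{sec:few}

Now assume that $|V(\mathcal{F})|<\varepsilon n$. By the maximality of $\mathcal{F}$,
\begin{equation}
\label{eq:small}
\text{Fact~\ref{fact:cactus} applies to every subgraph that avoids $V(\mathcal{F})$ and has at most $g$ vertices.}
\end{equation}

\begin{lemma}
\label{lemma:R}
In linear time we can compute a $2$-edge-connected subgraph $R$ with at most $n/30$ vertices, such that $R$ contains $V(\mathcal{F})$ and every vertex of $G$ is within distance $\ell$ of $R$.
\end{lemma}
\begin{proof}
Greedily compute a maximal set $D_0$ of vertices at pairwise distance greater than $\ell$. The balls of radius $\ell/2$ around its elements are disjoint, so fewer than $\varepsilon n$ of them meet $V(\mathcal{F})$. Let $B$ be a subset of one of the other balls. By \eqref{eq:small}, at least $3|B|-\frac{12}{5}|B|=\frac35|B|$ edges leave $B$, so $B$ has at least $|B|/5$ neighbors outside it. Such a ball therefore has at least $(6/5)^{\ell/2}\ge60(2\ell+1)^2$ vertices. For $D=D_0\cup V(\mathcal{F})$ we get
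\[
|D|\le 2\varepsilon n+\frac{n}{60(2\ell+1)^2}=\frac{n}{30(2\ell+1)^2},
\]
and we apply Lemma~\ref{lemma:backbone}.
\end{proof}

Let $W=V\setminus V(R)$. We will find disjoint even cycles of total length $\Omega(n)$ in $G[W]$, and then show that halving them creates no bridge.

\subsubsection{Choosing the cycles}

By \eqref{eq:small}, the $5$-cycles of $G[W]$ are disjoint. We partition every component of $G[W]$ with at least $L$ vertices into connected \emph{clusters} of between $L$ and $6L$ vertices, without splitting any $5$-cycle. To do so, contract the $5$-cycles and take a spanning tree of the component. Its nodes have degree at most five and represent at most five vertices each. Working bottom-up, cut off a subtree as soon as it represents at least $L$ vertices. It then represents at most $5L$. A remainder of fewer than $L$ vertices at the root is added to an adjacent part. The components with fewer than $L$ vertices are ignored.

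Call an edge \emph{external} if it joins two different clusters. There are at most $n/L$ clusters, and each is incident with at most $18L$ external edges. By \eqref{eq:small} and Fact~\ref{fact:cactus}(c), two clusters are joined by at most two edges. The graph $G[W]$ has at least $\frac32n-3|V(R)|\ge\frac75n$ edges. By \eqref{eq:small} and Fact~\ref{fact:cactus}(b), at most $\frac65n$ of them lie inside clusters or ignored components. So there are at least $n/5$ external edges.

\begin{lemma}
\label{lemma:sample}
In linear time we can compute a set $\Sigma$ of clusters such that no ball of radius $s$ in $G$ meets three of them, and the number $e(\Sigma)$ of external edges between them satisfies $e(\Sigma)/2-|\Sigma|\ge q^2n/20$.
\end{lemma}
\begin{proof}
Call three distinct clusters a \emph{close triple} if one ball of radius $s$ meets them all. There are at most $\beta^3n$ close triples. Put each cluster in a set $\Sigma_0$ independently with probability $q$. Then $\mathbb{E}[e(\Sigma_0)]\ge q^2n/5$ and $\mathbb{E}[|\Sigma_0|]\le qn/L=q^2n/40$.

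Let $z$ count the pairs made of a close triple inside $\Sigma_0$ and an external edge that joins a member of the triple to a cluster of $\Sigma_0$. For a given triple, at most $6$ edges join two of its members, and at most $54L$ edges join a member to a fourth cluster. Hence
\[
\mathbb{E}[z]\le\beta^3n\,(6q^3+54Lq^4)=2166\,\beta^3q^3n\le q^2n/20 .
\]
It follows that $(e(\Sigma_0)-z)/2-|\Sigma_0|$ has expectation at least $q^2n/20$. This quantity is a sum of $O(n)$ monomials of degree at most four in the indicator variables of the clusters, and each variable occurs in $O(1)$ of them. The method of conditional expectations therefore finds, deterministically and in linear time, a set $\Sigma_0$ that attains the bound. Obtain $\Sigma$ by removing all members of the close triples inside $\Sigma_0$. This loses at most $z$ edges.
\end{proof}

For every cluster $A\in\Sigma$, take a breadth-first spanning tree of $G[A]$ and color it properly with two colors. Go through the clusters in any order. Swap the two colors of the current cluster if necessary, so that at least half of its edges to earlier clusters of $\Sigma$ have ends of different colors. Let $\Gamma$ be the multigraph on $\Sigma$ formed by the external edges with differently colored ends. Then $|E(\Gamma)|-|\Sigma|\ge q^2n/20$.

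Repeatedly take a cycle of $\Gamma$ and delete its nodes, until no cycle is left. This takes linear time: we grow a path, delete its last node when it cannot be extended, and extract a cycle whenever the path runs into itself. The remaining forest has at most $|\Sigma|$ edges, and the degrees in $\Gamma$ are at most $18L$. So the extracted cycles have at least $q^2n/(360L)=\Omega(n)$ nodes.

Turn each extracted cycle into a cycle of $G$ by joining its two edges at every cluster $A$ with the tree path $P_A$, which may be a single vertex. We call the paths $P_A$ \emph{passages}. The resulting family $\mathcal{Q}$ consists of disjoint cycles of $G[W]$, of total length $\Omega(n)$. They are even, because they are properly colored. Every vertex of $\mathcal{Q}$ lies on exactly one passage.

\begin{lemma}
\label{lemma:passages}
The passages have at most $6L$ vertices each, and:
\begin{enumerate}
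\item[(a)] Every ball of radius $s$ meets at most two passages.
\item[(b)] Every $5$-cycle of $G[W]$ meets at most one passage.
\item[(c)] Every passage has at most one chord in $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only (c) is not immediate from the construction. In a breadth-first tree of a simple graph, no non-tree edge joins a vertex to an ancestor. So the fundamental cycle of a chord of $P_A$ contains the vertex of $P_A$ that is closest to the root. Two chords would give two cycles of $G[A]$ with a common vertex, contrary to \eqref{eq:small} and Fact~\ref{fact:cactus}(a).
\end{proof}

\subsubsection{Halving the cycles creates no bridge}

\begin{lemma}
\label{lemma:safe2}
For every halving $N$ of $\mathcal{Q}$, the graph $G\setminus N$ is bridgeless.
\end{lemma}
\begin{proof}
Suppose not. The subgraph $R$ lies in a single block of $G\setminus N$, so there is a pendant block $X$ whose vertices lie in $W$. Let $y$ be the end in $X$ of its bridge. Since $G$ is bridgeless, $X$ contains a vertex of $\mathcal{Q}$.

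Delete the kept edges from $X$, and call the resulting components \emph{links}. A vertex of a link is a \emph{tip} if it lies on $\mathcal{Q}$. By Lemma~\ref{lemma:pendant}, a tip has degree one in its link, and $y$ is not a tip. Any other vertex, apart from $y$, has all three of its edges in its link. All subgraphs to which we apply Fact~\ref{fact:cactus} below consist of at most two passages and part of a ball of radius $s$. They lie in $W$ and have at most $12L+\beta=g$ vertices, so \eqref{eq:small} is available.

\emph{Step 1: every link $C$ has diameter at most $10\ell+4$, and at most two tips on any one passage.} First let $C'$ be a connected subgraph of $C$ that lies in a ball of radius $s$. Suppose that $C'$ has three tips on a passage $P$. Deleting all tips from $C'$ leaves a nonempty connected graph, which is disjoint from $P$ and joined to it by three edges. This contradicts Fact~\ref{fact:cactus}(c). So $C'$ has at most two tips on each passage, and at most four tips in all, by Lemma~\ref{lemma:passages}(a).

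Every vertex of $C$ has a path of length at most $\ell$ to $R$. This path can leave $C$ only at a tip or at $y$. So every vertex of $C$ is within distance $\ell$, in $C$, of a tip or of $y$. If $C$ has diameter at least $10\ell+5$, take a shortest path of $C$ of this length, and six vertices on it that are spaced $2\ell+1$ apart. Join each of them to a nearest vertex of $C$ that is a tip or $y$. These six vertices are distinct. We obtain a connected subgraph $C'$ with at least five tips inside a ball of radius $11\ell+5\le s$, which is impossible. This proves the bound on the diameter, and the second claim follows by taking $C'=C$.

\emph{Step 2: there are at most five links.} Otherwise, since $X$ is connected, we can choose six links that are connected to one another through kept edges. They lie in a ball of radius $6(10\ell+4)+5\le s$, so their tips lie on at most two passages. At most two of the links have tips on both passages, since three would contradict Fact~\ref{fact:cactus}(c). At most one contains $y$.

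Any other link $C$ among the six has all its tips on one passage, and so has at most two tips. If $C$ had vertices that are not tips, at most two edges of $G$ would leave the set of these vertices, contrary to $3$-edge-connectivity. So $C$ is a single edge between two tips. This edge is neither kept nor in $N$, so it is a chord of the passage. By Lemma~\ref{lemma:passages}(c) there are at most two such links. The total is at most five, a contradiction.

\emph{Step 3.} By Steps 1 and 2, $X$ lies in a ball of radius $s$. So it has no even cycle, by \eqref{eq:small}. By Lemma~\ref{lemma:pendant}, it is an odd cycle of length at least five, and all its vertices except $y$ lie on passages. By Lemma~\ref{lemma:passages}(a), at most two passages are involved.

Suppose that a passage $P$ contains three vertices of $X$. Choose three that are consecutive, in the order along $P$, among the vertices of $X$ on $P$. One of the two edges of $P$ at the middle vertex belongs to $N$. The part of $P$ that starts with this edge and ends at the next vertex of $X$ has only its ends on $X$, and it is not an edge of $X$. Together with $X$ it yields two distinct cycles with a common vertex, contrary to Fact~\ref{fact:cactus}(a).

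Thus each passage contains at most two vertices of $X$. It follows that $X$ is a $5$-cycle that meets two passages, contrary to Lemma~\ref{lemma:passages}(b).
\end{proof}

Since $|N|=\Omega(n)$, Lemma~\ref{lemma:halving} gives the required reduct. This completes the proof of Proposition~\ref{prop:shrink}.

\section{Computing a perfect matching in linear time}
\label{sec:matching}

A reduct may contain new $2$-cuts and triangles, so Proposition~\ref{prop:shrink} cannot simply be iterated. We restore its hypotheses by splitting the graph along its small cuts. For $3$-cuts, this way of assembling a well-spread matching is the one used in~\cite{GS}.

\subsection{Reduction to graphs whose $3$-cuts are trivial}

We use two known decompositions. Recall that the $3$-edge-connected components of a graph are the classes of vertices that are pairwise joined by three edge-disjoint paths.

\begin{fact}[{\cite{Dinitz}; see \cite[Section 4.1]{GIK}}]
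\label{fact:two}
Let $G$ be connected and bridgeless, with $3$-edge-connected components $C_1,\dots,C_k$. In the quotient graph obtained by shrinking every $C_i$, each edge lies on exactly one cycle. Form $H_i$ from $G[C_i]$ as follows: for every quotient cycle through $C_i$, add a \emph{virtual} edge between the ends in $C_i$ of its two edges at $C_i$, unless these ends coincide. The graphs $H_i$ are $3$-edge-connected and can be constructed in linear time. Every inclusion-minimal $3$-cut of $G$ arises from a $3$-cut of some $H_i$ by replacing each virtual edge with an edge of its quotient cycle.
\end{fact}

To \emph{split} a $3$-edge-connected graph along a $3$-cut $\delta(S)$ is to replace it by two graphs, one with $S$ shrunk into a new vertex and one with the complement of $S$ shrunk into a new vertex. Both are $3$-edge-connected, and each contains a copy of the three edges of the cut. Every other $3$-cut survives in one of the two graphs, and every $3$-cut of these graphs is a $3$-cut of the original.

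\begin{fact}[{\cite[Sections 3 and 4.2]{GIK}; see also \cite{NRSS}}]
\label{fact:three}
A $3$-edge-connected graph on $n$ vertices has $O(n)$ $3$-cuts. In linear time we can list them and split the graph along all of them. The resulting \emph{pieces} are the nodes of a tree with one edge for each $3$-cut, and all $3$-cuts of the pieces are trivial.
\end{fact}

Now let $G$ be connected, bridgeless and cubic. No $C_i$ is a single vertex, because all degrees in the quotient graph are even. The two ends in Fact~\ref{fact:two} never coincide, since that vertex would have degree one in $H_i$. So the graphs $H_i$ are cubic, and so are their pieces. We call these the pieces of $G$. There are $O(n)$ of them. A split adds two vertices and one graph, so the orders $n_1,n_2,\dots$ of the pieces satisfy
\begin{equation}
\label{eq:sizes}
\sum_i(n_i-2)\le n-2 .
\end{equation}
A piece with more than four vertices is simple and triangle-free. Indeed, two parallel edges would give a cut with at most two edges, and a triangle would give a nontrivial $3$-cut.

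\begin{lemma}
\label{lemma:glue}
Given an edge $e$ of $G$ and a perfect matching of every piece of $G$, we can compute in linear time a well-spread perfect matching of $G$ that contains $e$.
\end{lemma}
\begin{proof}
We can change the matching of a piece, in time linear in its size, so that it contains a prescribed edge $uv$. If $uv$ is not matched, delete $u$ and $v$, which leaves exactly two unmatched vertices. The remaining graph has a perfect matching by Sch\"onberger's theorem~\cite{Schoenberger}. So it has an augmenting path, and one such path can be found in linear time~\cite{GT}.

Next consider a graph $H_i$ with a prescribed edge. Root its tree of pieces at a piece that contains a copy of this edge, and adjust the matching of that piece. Proceed downwards. The matching of a parent contains exactly one edge of the $3$-cut that it shares with a child, since these edges meet at a vertex. We prescribe the copy of this edge in the child. Then all copies of an edge are matched or all are unmatched, and the matchings combine into a well-spread perfect matching of $H_i$. We can also forbid an edge of $H_i$, by prescribing an adjacent one.

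Finally, the graphs $H_i$ and the quotient cycles form a tree under incidence. Root it at a graph $H_i$ that contains $e$, or that contains a virtual edge for the quotient cycle of $e$, and prescribe that edge. Proceeding downwards, prescribe or forbid one virtual edge in each further graph, so that the virtual edges of each quotient cycle are all matched or all unmatched. In the first case replace them by all edges of the cycle. This gives a perfect matching of $G$ that contains $e$. Every $3$-cut of a connected bridgeless graph is inclusion-minimal, since otherwise it would contain a $1$-cut. So the matching is well-spread, by Fact~\ref{fact:two}. Each piece is adjusted once, and the total time is linear.
\end{proof}

\subsection{The recursive algorithm}

Algorithm~\ref{alg:main} puts the parts together. We may assume that $\gamma<1$ and $n_0\ge4/\gamma$.

\begin{algorithm}[t]
\caption{\textsf{Compute a well-spread perfect matching of a bridgeless cubic graph $G$}}
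\label{alg:main}
\DontPrintSemicolon
\ForEach{connected component $G_1$ of $G$}{
  compute the pieces of $G_1$ (Facts~\ref{fact:two} and~\ref{fact:three})\;
  \ForEach{piece $P$}{
    \eIf{$P$ has at most $n_0$ vertices}{
      find a perfect matching of $P$ by exhaustive search\;
    }{
      compute a reduct $P'$ of $P$ with Algorithm~\ref{alg:shrink}\;
      recursively compute a perfect matching of $P'$\;
      turn it into a perfect matching of $P$\;
    }
  }
  combine the matchings of the pieces (Lemma~\ref{lemma:glue})\;
}
\end{algorithm}

\begin{theorem}
\label{theorem:main}
There is a deterministic algorithm that, given a bridgeless cubic graph $G$ with $n$ vertices and an edge $e$, computes in $O(n)$ time a perfect matching of $G$ that contains $e$ and exactly one edge of every $3$-cut.
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:main}, prescribing $e$ in its component at the top level and an arbitrary edge elsewhere. A $3$-cut of a bridgeless graph lies within one component. Correctness therefore follows by induction from Petersen's theorem (for the small pieces), Proposition~\ref{prop:shrink} and Lemma~\ref{lemma:glue}.

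Apart from its recursive calls, a call on $n$ vertices takes $O(n)$ time. By \eqref{eq:sizes}, the pieces with more than $n_0$ vertices have at most $n/(1-2/n_0)\le n/(1-\gamma/2)$ vertices in total. Their reducts thus have at most
\[
\frac{1-\gamma}{1-\gamma/2}\,n\le(1-\gamma/2)\,n
\]
vertices in total. The sizes of the levels of the recursion decrease geometrically, and the running time is $O(n)$.
\end{proof}

The constant $d$ comes from the finiteness argument in Lemma~\ref{lemma:replace}, and we have no explicit bound on it. The algorithm does not need to know it, because the other constants are explicit functions of $d$. We may start with $d=1$, and restart with $d$ doubled whenever the search for a smaller fragment fails. This happens $O(1)$ times.

\begin{thebibliography}{99}

\bibitem{ACPS}
S.~Arnborg, B.~Courcelle, A.~Proskurowski, and D.~Seese.
An algebraic theory of graph reduction.
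\emph{J. ACM}, 40(5), 1993.

\bibitem{BBDL}
T.~C. Biedl, P.~Bose, E.~D. Demaine, and A.~Lubiw.
Efficient algorithms for Petersen's matching theorem.
\emph{J. Algorithms}, 38(1), 2001.

\bibitem{Bodlaender}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6), 1996.

\bibitem{Meta}
H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and D.~M. Thilikos.
(Meta) kernelization.
\emph{J. ACM}, 63(5), 2016.

\bibitem{BIT}
S.~Boyd, S.~Iwata, and K.~Takazawa.
Finding 2-factors closer to TSP tours in cubic graphs.
\emph{SIAM J. Discrete Math.}, 27(2), 2013.

\bibitem{COS}
R.~Cole, K.~Ost, and S.~Schirra.
Edge-coloring bipartite multigraphs in $O(E\log D)$ time.
\emph{Combinatorica}, 21(1), 2001.

\bibitem{DS}
K.~Diks and P.~Sta\'nczyk.
Perfect matching for biconnected cubic graphs in $O(n\log^2 n)$ time.
In \emph{SOFSEM}, 2010.

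\bibitem{Dinitz}
Ye.~Dinitz.
The 3-edge-components and a structural description of all 3-edge-cuts in a graph.
In \emph{WG}, 1992.

\bibitem{Frink}
O.~Frink.
A proof of Petersen's theorem.
\emph{Ann. of Math.}, 27(4), 1926.

\bibitem{GT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
\emph{J. Comput. Syst. Sci.}, 30(2), 1985.

\bibitem{GW}
P.~Gawrychowski and M.~Wasylkiewicz.
Finding perfect matchings in bridgeless cubic multigraphs without dynamic (2-)connectivity.
In \emph{ICALP}, 2024.

\bibitem{GIK}
L.~Georgiadis, G.~F. Italiano, and E.~Kosinas.
Computing the 4-edge-connected components of a graph in linear time.
In \emph{ESA}, 2021. Section numbers refer to arXiv:2105.02910.

\bibitem{GS}
B.~Ghanbari and R.~\v{S}\'amal.
On the time complexity of finding a well-spread perfect matching in bridgeless cubic graphs.
Preprint, 2025.

\bibitem{KS}
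T.~Kaiser and R.~\v{S}krekovski.
Cycles intersecting edge-cuts of prescribed sizes.
\emph{SIAM J. Discrete Math.}, 22(3), 2008.

\bibitem{Korhonen}
T.~Korhonen.
Linear-time algorithms for $k$-edge-connected components, $k$-lean tree decompositions, and more.
In \emph{STOC}, 2025. arXiv:2411.02658.

\bibitem{MV}
S.~Micali and V.~V. Vazirani.
An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs.
In \emph{FOCS}, 1980.

\bibitem{NRSS}
W.~Nadara, M.~Radecki, M.~Smulewicz, and M.~Soko{\l}owski.
Determining 4-edge-connected components in linear time.
In \emph{ESA}, 2021. arXiv:2105.01699.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica}, 7, 1992.

\bibitem{OpenAI}
OpenAI.
Almost-linear-time maximum-cardinality matching in general graphs.
Preprint, \url{github.com/openai/math}, 2026.

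\bibitem{Petersen}
J.~Petersen.
Die Theorie der regul\"aren graphs.
\emph{Acta Math.}, 15, 1891.

\bibitem{Schoenberger}
T.~Sch\"onberger.
Ein Beweis des Petersenschen Graphensatzes.
\emph{Acta Sci. Math. (Szeged)}, 7, 1934.

\bibitem{Schrijver}
A.~Schrijver.
Bipartite edge coloring in $O(\Delta m)$ time.
\emph{SIAM J. Comput.}, 28(3), 1998.

\bibitem{Tarjan}
R.~E. Tarjan.
A note on finding the bridges of a graph.
\emph{Inform. Process. Lett.}, 2(6), 1974.

\bibitem{TT}
C.~Thomassen and B.~Toft.
Non-separating induced cycles in graphs.
\emph{J. Combin. Theory Ser. B}, 31(2), 1981.

\bibitem{Tutte}
W.~T. Tutte.
How to draw a graph.
\emph{Proc. London Math. Soc.}, 13, 1963.

\end{thebibliography}

\end{document}
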